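# Selling Information: A Proof by One Supporting Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give a short proof of Zhong's (2018) characterization of the revenue maximizing menu of experiments about a binary state. Revenue is the integral of a weighted sum of the buyer's losses in the two states. One supporting line optimizes this sum over all experiments, and yields at once the number of signals, the state that is revealed, and the equation for the remaining posterior. The argument also shows that the menu and its multiplier are unique. The curvature assumption printed with the original theorem turns out to be inconsistent, so I prove the same conclusion under conditions that can be met and that cover the original example. I also show that the conclusion holds whenever its formulas define a feasible menu.

*Keywords:* information design, screening, monopoly pricing

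*JEL classification:* D42, D82, D83

## 1 Introduction

A seller of information faces customers who already know something. A customer who is nearly sure of the state will pay little, and mainly wants to be warned when he is wrong. Zhong (2018, Theorem 1) turns this observation into a description of the optimal menu for a binary state and a rich set of actions. Uncertain buyers get full information at one price. Each more confident buyer gets a two-signal experiment that can conclusively refute his prior, and an explicit equation determines its precision.

The original proof takes first order conditions in the probability of every signal. One case analysis reduces the number of signals to three, and a second reduces it to two. Further arguments decide which state is revealed and solve the remaining problem.

In this paper I replace these steps with one inequality. The seller minimizes, type by type, a weighted sum of the buyer's expected losses in the two states. If both weights are nonnegative, full information is best. If one is negative, the objective is the expectation of a function of the posterior odds, taken in the state the buyer favors. A line supporting that function identifies the unique optimum.

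The hypotheses need care. No convex value function satisfies Zhong's Assumption 2 (Proposition 1 below). His theorem as printed is therefore true vacuously, but a proof that stopped there would say nothing about the menu. Nor can the assumption simply be dropped (Example 2). I therefore keep his assumption on the distribution, and require that his equation for the posterior have at most one root, as it must if it is to define that posterior. Then *his menu is the unique optimum whenever it is feasible*. Since an optimal menu must be feasible, this covers every instance of the model in Section 2 in which his description is unambiguous and correct. I then prove feasibility from conditions at the two threshold types. In a symmetric environment these reduce to one inequality.

### Related literature

The model, the menu and the plan of relaxing the incentive constraints are from Zhong (2018). The closest other work is Bergemann, Bonatti and Smolin (2018), who solve the case of two states and two actions. The two weights used below are, up to sign, their virtual values net of a multiplier. Such multipliers are familiar from screening with type-dependent outside options (Jullien, 2000). Bergemann, Cai, Velegkas and Zhao (2022) bound the performance of selling only full information when there are finitely many actions. Kuwahara, Shimizu and Yago (2026) characterize when a posted price is optimal, and also work with losses relative to full information. I know of no other proof of Zhong's theorem.

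The tools are standard. The revenue formula follows Mussa and Rosen (1978), with the convexity argument of Rochet (1987). Supporting lines certify optimal experiments in Aumann and Maschler (1995), Kamenica and Gentzkow (2011) and Dworczak and Martini (2019). Lemma 5 adapts the proof that integration preserves log-concavity (Bagnoli and Bergstrom, 2005). I use none of these results without proof.

Section 2 states the model, Section 3 the theorem, and Section 4 its proof. Section 5 concludes. Four short lemmas are proved in the Appendix.

## 2 Setup

I use the belief based form of the model (Zhong, 2018, Section 2.3).

**Decision problem:** The state is $h$ or $l$. A buyer (he) who puts probability $\nu$ on $h$ obtains $V(\nu)$ from his best action. The function $V$ is convex, $C^2$ on $(0,1)$, and Lipschitz on $[0,1]$. The last property holds if payoffs are bounded, and the original proof also treats $V'(0)$ and $V'(1)$ as finite.

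**Private information:** The buyer's type is his prior $\mu\in[0,1]$. It has distribution $F$, with a density $f$ that is positive and continuous on $(0,1)$.

**Signal structure:** The seller (she) may offer any pair $g$ of signal distributions, one for each state, on any measurable space. I identify structures that induce the same distribution of posteriors. For $r\in[0,1]$, the structure $g^h_r$ reveals state $h$ with probability $1-r$ when it occurs, and otherwise sends a single non-conclusive signal. The structure $g^l_r$ does the same for $l$. Thus $r=0$ is full information and $r=1$ is no information.

### 2.1 Buyer's problem

Relative to full information, acting on belief $\nu$ loses
$$L(\nu)=\nu V(1)+(1-\nu)V(0)-V(\nu).$$
Let $\ell(g,\mu)$ be the expectation of $L$ at the posterior of type $\mu$ under $g$, so that $0\le \ell(g,\mu)\le L(\mu)$. The buyer chooses a contract $(g,p)$ to minimize $p+\ell(g,\mu)$.

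### 2.2 Seller's problem

A mechanism assigns contracts $(g_\mu,p_\mu)$ with measurable prices. Write $C(\mu)=p_\mu+\ell(g_\mu,\mu)$. The seller solves
$$\max\int_0^1p_\mu f(\mu)\,d\mu \tag{P}$$
subject to, for all $\mu$ and $m$,
$$C(\mu)\le p_m+\ell(g_m,\mu)\quad\text{(IC)},\qquad\qquad C(\mu)\le L(\mu)\quad\text{(IR)}.$$
A mechanism that satisfies both is *feasible*.

### 2.3 A loss based representation

Acting on belief $\nu$ loses, in states $h$ and $l$ respectively,
$$\alpha(\nu)=V(1)-V(\nu)-(1-\nu)V'(\nu),\qquad \beta(\nu)=V(0)-V(\nu)+\nu V'(\nu).$$
Both functions are nonnegative and extend continuously to $[0,1]$, with $\alpha(1)=\beta(0)=0$. Convexity gives $L(z)\le z\alpha(\nu)+(1-z)\beta(\nu)$, with equality at $z=\nu$.

For a structure $g$ and a type $\mu\in(0,1)$ with posterior $\nu$, put
$$X=E[\alpha(\nu)\mid h],\qquad Y=E[\beta(\nu)\mid l].$$
Any type $z$ can respond to the signals as $\mu$ does. Hence
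$$\ell(g,z)\le zX+(1-z)Y,\quad\text{with equality at } z=\mu. \tag{1}$$
In particular, $\ell(g,\cdot)$ is concave, with slope $X-Y$ wherever it is differentiable.

Write $o(\nu)=\nu/(1-\nu)$ for odds, and set $x=o(\mu)$ and $y=o(\nu)$. Under $g^h_r$ the non-conclusive signal leads to $y=rx$. I regard functions of $\nu$ as functions of $y$ when convenient. With $\kappa=\nu(1-\nu)^2V''(\nu)\ge0$, differentiation gives
$$\frac{d\alpha}{dy}=-\frac{\kappa}{y},\qquad \frac{d\beta}{dy}=\kappa. \tag{2}$$

## 3 Characterization of the Optimal Menu

### 3.1 The role of the curvature conditions

Zhong's Assumption 2 begins by requiring numbers $0<\underline\mu<\bar\mu<1$ such that, for $\nu\in[\underline\mu,\bar\mu]$,
$$V+(1-\nu)V'+\frac{\nu(1-\nu)^2}{1-\bar\mu}V''\ \text{ is strictly increasing},$$
$$V-\nu V'+\frac{\nu^2(1-\nu)}{\underline\mu}V''\ \text{ is strictly decreasing}.$$

**Proposition 1.** *No convex $V\in C^2(0,1)$ satisfies both requirements on a common nondegenerate interval.*

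*Proof.* Up to positive factors and additive constants, the two functions are $G_1=\kappa-(1-\bar\mu)\alpha$ and $G_2=y\kappa-\underline\mu\beta$. If $G_1$ is monotone, then $\kappa$ has locally bounded variation. By (2), as Stieltjes measures,
$$\frac{dG_2}{y}-dG_1=(\bar\mu-\underline\mu)\,\kappa\,\frac{dy}{y}\ \ge 0 .$$
The requirements make the left side negative on every subinterval. ∎

This settles the theorem under its printed hypotheses. Nothing below uses Proposition 1.

### 3.2 Assumptions

For $\lambda\in[0,1]$ define
$$H(\mu)=\lambda+F(\mu)-1,\qquad w_h=\mu f+H,\qquad w_l=(1-\mu)f-H .$$
Note that $w_h+w_l=f>0$. Exchanging the names of the states replaces $\mu,\nu,\lambda$ by $1-\mu,1-\nu,1-\lambda$, and swaps $\alpha$ with $\beta$ and $w_h$ with $w_l$. I call the resulting statements *mirror images* and do not prove them separately.

**Assumption 1.** *For every $\lambda\in(0,1)$, the ratio $\mu f/H$ is decreasing where $H<0$, and $(1-\mu)f/H$ is decreasing where $H>0$.*

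This is Zhong's Assumption 1. Weak monotonicity is enough.

**Assumption 2.** *For every $k\in(0,1)$, each of the following equations has at most one root $\nu\in(0,1)$:*
$$k\,\alpha(\nu)=\nu(1-\nu)^2V''(\nu),\qquad k\,\beta(\nu)=\nu^2(1-\nu)V''(\nu). \tag{3}$$

These are the equations of Zhong's theorem, in which the coefficient $k$ runs through $(0,1)$ as the type varies. So Assumption 2 says exactly that they define the posterior unambiguously.

**Definition 1.** Fix $\lambda\in[0,1]$. A type $\mu\in(0,1)$ is *low* if $w_h<0$, *high* if $w_l<0$, and *central* otherwise. The mechanism $\mathcal M_\lambda$ assigns structures $g^*_\mu$ as follows.

- A central type gets full information. Types $0$ and $1$ get no information.
- For a low type, put $k(\mu)=(1-\mu)w_h/H\in(0,1)$. Let $\nu(\mu)$ be the root of the first equation in (3), or $1$ if there is none. He gets the structure $g^h_{r_\mu}$ whose non-conclusive posterior is $\min\{\nu(\mu),\mu\}$.
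- High types are treated in mirror image.

Let $X^*,Y^*$ be the losses of type $\mu$ under $g^*_\mu$. Prices are $p_\mu=C^*(\mu)-\ell(g^*_\mu,\mu)$, where
$$C^*(\mu)=\int_0^\mu (X^*-Y^*)\,dz .$$
The multiplier $\lambda$ is *balanced* if $B(\lambda):=C^*(1)=0$.

The last assumption is used only to check feasibility. Like the second part of Zhong's Assumption 2, it refers to the proposed mechanism, here the mechanism $\mathcal M^*$ and thresholds $\mu^\pm$ of Theorem 1(i).

**Assumption 3.**

*(a) $\mu^-(1-\mu^-)V''(\mu^-)\le\alpha(\mu^-)$ and $\mu^+(1-\mu^+)V''(\mu^+)\le\beta(\mu^+)$.*

*(b) For each contract of a low type, some contract of a type in $[\mu^+,1]$ costs no more and leaves type $\mu^+$ no larger a loss. The mirror image also holds.*

Part (a) is Zhong's supermodularity condition, imposed at only one point on each side. Part (b) concerns deviations from one side of the menu to the other, which the original proof does not examine. It holds automatically if $V$ and $f$ are symmetric about $1/2$ (Section 4.2).

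### 3.3 Optimal menu

**Theorem 1.** *Let Assumptions 1 and 2 hold.*

*(i) Exactly one $\lambda$ is balanced, and it lies in $(0,1)$. There are $\mu^-<\mu^+$ with*
$$f(\mu^-)\mu^-+\lambda+F(\mu^-)-1=0,\qquad f(\mu^+)(1-\mu^+)-\big(\lambda+F(\mu^+)-1\big)=0,$$
*such that $\mathcal M^*=\mathcal M_\lambda$ consists of the following structures, each with at most two signals.*

- *Types in $[\mu^-,\mu^+]$ buy full information at a flat price.*
- *A type $\mu\in(0,\mu^-)$ has one signal that reveals $h$. The other induces the posterior $\min\{\nu,\mu\}$, where $\nu$ solves the following equation ($\nu=1$ if it has no root):*
$$\Big(1+\frac{f(\mu)\mu}{\lambda+F(\mu)-1}\Big)\big(V(\nu)-V(1)+V'(\nu)(1-\nu)\big)+V''(\nu)\frac{\nu(1-\nu)^2}{1-\mu}=0 .$$
- *A type $\mu\in(\mu^+,1)$ has one signal that reveals $l$. The other induces the posterior $\max\{\nu,\mu\}$, where $\nu$ solves the following equation ($\nu=0$ if it has no root):*
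$$\Big(1-\frac{f(\mu)(1-\mu)}{\lambda+F(\mu)-1}\Big)\big(V(\nu)-V(0)-V'(\nu)\nu\big)+V''(\nu)\frac{\nu^2(1-\nu)}{\mu}=0 .$$

*(ii) Under Assumption 3, $\mathcal M^*$ solves (P), and every solution agrees with it for almost every type.*

*(iii) The conclusion of (ii) holds without Assumption 3 if, for some $\lambda'\in(0,1)$, some feasible mechanism assigns the structures of $\mathcal M_{\lambda'}$.*

Parts (i) and (ii) give Zhong's characterization, together with uniqueness. Part (iii) shows that no assumption beyond feasibility is needed. Zhong also places $\lambda$ between two numbers $\underline\lambda<\bar\lambda$ supplied by his Assumption 2. Here $\lambda$ is determined exactly. By Lemma 4 and uniqueness, it lies in a given interval $(\underline\lambda,\bar\lambda)$ if and only if $B(\underline\lambda)>0>B(\bar\lambda)$.

**Example 1.** Take Zhong's example, $V(\nu)=\nu^2-\nu$ with $f$ uniform. Then $\alpha=(1-\nu)^2$ and $\beta=\nu^2$, so the equations (3) read $k=2\nu$ and $k=2(1-\nu)$. Symmetry gives $\lambda=1/2$, and hence $\mu^-=1/4$ and $\mu^+=3/4$. Assumption 3(a) reads $\mu^-\le1/3$ and $\mu^+\ge 2/3$. All three assumptions hold, and
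$$\nu(\mu)=\frac{(1-\mu)(1-4\mu)}{2(1-2\mu)}\qquad(\mu<1/4).$$
This is the mirror image of the formula in his example. Types below $(7-\sqrt{17})/16$ are excluded.

**Example 2.** Some condition that ensures feasibility is needed. Keep the same $V$ and let $f_n\propto(\mu(1-\mu))^n$. Assumption 1 holds: where $H<0$,
$$\frac{\mu f_n}{|H|}=\mu\cdot\frac{f_n}{1-F_n}\cdot\frac{1-F_n}{|H|},$$
and each factor increases, the second because $f_n$ is log-concave. Again $\lambda=1/2$. For fixed $\mu<1/2$ we have $\nu(\mu)\to(1-\mu)/2$ as $n\to\infty$. A low type with non-conclusive posterior $\nu$ has $X^*-Y^*=\nu(1-\mu-\nu)/\mu$. By bounded convergence, the price $C^*(1/2)$ of full information tends to
$$\int_0^{1/3}(1-2\mu)\,d\mu+\int_{1/3}^{1/2}\frac{(1-\mu)^2}{4\mu}\,d\mu=\frac14+\int_{1/3}^{1/2}\frac{(1-3\mu)^2}{4\mu}\,d\mu>\frac14=L(1/2).$$
For large $n$, then, $\mathcal M^*$ violates (IR). By (iii), no multiplier makes the description correct.

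## 4 Proof methodology

I first solve a relaxed problem, one type at a time. I then choose the multiplier and check the omitted constraints.

### 4.1 Simplification

Call a mechanism *locally feasible* if $C$ is Lipschitz on $(0,1)$, $C'=X-Y$ almost everywhere, and $C(0+),C(1-)\le0$. Here $X$ and $Y$ are the losses of each type under his own structure.

**Lemma 1.** *Every feasible mechanism is locally feasible. For any $\lambda$, the revenue of a locally feasible mechanism equals*
$$(1-\lambda)\,C(0+)+\lambda\,C(1-)-\int_0^1(w_hX+w_lY)\,d\mu. \tag{4}$$

*Proof.* By (IC) and (1), $C(z)\le C(\mu)+(z-\mu)(X-Y)$ for all $z,\mu\in(0,1)$, with $X,Y$ taken at $\mu$. Since $X$ and $Y$ are bounded, $C$ is Lipschitz, and $C'=X-Y$ wherever $C'$ exists. (IR) gives the signs at the ends. For (4), substitute $p_\mu=C-\mu X-(1-\mu)Y$ and integrate $Cf=CH'$ by parts. ∎

It remains to minimize $w_hX+w_lY$. Let $e=\kappa/\alpha$, the elasticity with which the loss in state $h$ falls as the odds rise. The first equation in (3) is $e(\nu)=k$. A continuous function that starts at zero and takes no value twice must rise, which gives the next lemma.

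**Lemma 2.** *The functions $\alpha$ and $\beta$ are positive on $(0,1)$, and $e(0+)=0$. If $\nu<\nu'$ and $e(\nu')<1$, then $e(\nu)<e(\nu')$.*

Consequently, for $k\in(0,1)$, we have $e<k$ to the left of the root of $e=k$ and $e>k$ to its right. The root, taken to be $1$ if absent, is continuous and nondecreasing in $k$, and tends to $0$ with $k$.

**Lemma 3.** *For every $\lambda\in[0,1]$ and $\mu\in(0,1)$, the structure $g^*_\mu$ is the unique minimizer of $w_hX+w_lY$ among all signal structures.*

This lemma replaces Lemmas 2–4 of Zhong (2018) and the first order analysis that follows them. For a low type, the negative of the objective is $E[\varphi(y)\mid l]$, where $\varphi'$ is a positive constant times $\alpha\,(k-e)$. So $\varphi$ is concave up to its peak and falls afterwards. Since $E[y\mid l]\le x$, it is best to put all the mass at the peak, or at $x$ if the peak lies beyond $x$. Every other signal then occurs only in state $h$.

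### 4.2 Solving the optimal mechanism

The function $C^*$ rises over the low types and falls over the high types. The multiplier must make the two changes equal.

**Lemma 4.** *$B$ is continuous on $[0,1]$, and $B(0)>0>B(1)$.*

**The thresholds.** Fix $\lambda\in(0,1)$ and let $\mu^0=F^{-1}(1-\lambda)$. A type is low if and only if $\mu<\mu^0$ and $\mu f/|H|<1$. By Assumption 1 this ratio increases on $(0,\mu^0)$. It tends to $\infty$ at $\mu^0$. It tends to $0$ at $0$, since a positive limit would make $f$ non-integrable.

The low types therefore form an interval $(0,\mu^-)$, with $\mu^-<\mu^0$ and $w_h(\mu^-)=0$. On this interval
$$k(\mu)=(1-\mu)\big(1-\mu f/|H|\big)$$
decreases from $1$ to $0$. By Lemma 2, $r_\mu=o(\min\{\nu(\mu),\mu\})/o(\mu)$ is nonincreasing, and equals $1$ near $0$. For these excluded types $X^*-Y^*=\alpha-\beta=L'$, so their price is zero. In mirror image, the high types form $(\mu^+,1)$, with $\mu^+>\mu^0$, and those near $1$ get no information. On $[\mu^-,\mu^+]$ we have $X^*=Y^*=0$, so the price is flat. The equations displayed in Theorem 1 are (3) rearranged.

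**The relaxed problem and part (i).** By Lemma 4 some $\lambda\in(0,1)$ is balanced. Then $\mathcal M_\lambda$ is locally feasible, with $C^*(0)=C^*(1)=0$. By Lemmas 1 and 3, every locally feasible mechanism has
$$\text{revenue}\ \le\ -\int_0^1(w_hX+w_lY)\,d\mu\ \le\ -\int_0^1(w_hX^*+w_lY^*)\,d\mu\ =\ \text{revenue of }\mathcal M_\lambda .$$
Equality forces $C(0+)=0$ and $g_\mu=g^*_\mu$ almost everywhere. It then forces $C=C^*$ on $(0,1)$, and so equal prices almost everywhere. Thus $\mathcal M_\lambda$ is the unique best locally feasible mechanism.

This last property does not involve $\lambda$. Two balanced multipliers therefore give the same $\mu^-$, and $w_h(\mu^-)=0$ makes them equal. This proves (i). It also reduces (ii) and (iii) to showing that $\mathcal M^*$ is feasible. Since $\mathcal M^*$ offers no information at price zero, (IC) implies (IR).

**Part (iii).** In the given feasible mechanism, types near $0$ and near $1$ get no information, so they pay a common price $p_0$. Hence $C(0+)=C(1-)=p_0$. By Lemma 1, $\lambda'$ is balanced and $C=C^*+p_0$ on $(0,1)$. So $\mathcal M^*$ differs from the given mechanism by a constant in prices, and satisfies (IC). The constraints of types $0$ and $1$ follow by continuity.

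**Part (ii).** I need one comparison between the two families of structures: a higher prior favors the family that reveals $l$.

**Lemma 5.** *For $r,r'\in(0,1]$, the ratio $\ell(g^h_r,\mu)/\ell(g^l_{r'},\mu)$ is nondecreasing in $\mu\in(0,1)$.*

Up to mirror images, there are three kinds of deviation.

*Within $[0,\mu^-]$.* Put $r_0=1$ and $r_{\mu^-}=0$. The slope of $\ell(g^h_r,\cdot)$ at $z$ is $D(z,r)=r\alpha(\nu)-\beta(\nu)$, where $o(\nu)=r\,o(z)$. By (2),
$$\frac{\partial D}{\partial r}=\alpha(\nu)\Big(1-\frac{e(\nu)}{1-z}\Big).$$
For $z\le\mu^-$ this is nonnegative. Indeed $\nu\le z$, so Lemma 2 and Assumption 3(a) give $e(\nu)\le e(\mu^-)\le1-\mu^-\le1-z$. Since $r_z$ is nonincreasing, all $\mu,m\in[0,\mu^-]$ satisfy
$$p_m+\ell(g^*_m,\mu)-C^*(\mu)=\int_m^\mu\big[D(z,r_m)-D(z,r_z)\big]\,dz\ \ge0 .$$
This includes the deviation to full information, which is the contract of $\mu^-$.

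*From $\mu\ge\mu^+$ to a low type $m$.* Assumption 3(b) gives $m'\ge\mu^+$ with $p_{m'}\le p_m$ and $\ell(g^*_{m'},\mu^+)\le\ell(g^*_m,\mu^+)$. By Lemma 5 the second inequality persists at $\mu$. (It is trivial if $g^*_{m'}$ is full information or $\mu=1$.) So type $\mu$ weakly prefers the contract of $m'$ to that of $m$. By the mirror image of the first case, he weakly prefers his own to both.

*From a central type.* For any $m$, the function $p_m+\ell(g^*_m,\cdot)$ is concave. By the first two cases it is at least the flat price at $\mu^-$ and at $\mu^+$. So it is at least the flat price in between.

This proves Theorem 1. ∎

**Remark.** If $V$ and $f$ are symmetric, then $\lambda=1/2$ is balanced, and types $m$ and $1-m$ get structures $g^h_r$ and $g^l_r$ at the same price. These leave type $1/2$ the same loss. Since $\mu^-<1/2<\mu^+$, Lemma 5 gives Assumption 3(b).

## 5 Conclusion

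The shape of Zhong's menu follows from the signs of two weights and from one supporting line. Once its equations determine the posterior, the menu solves the relaxed problem, so it is optimal exactly when it is feasible. Assumption 3 is sufficient for feasibility, and I do not claim that it is necessary. When the menu is infeasible, as in Example 2, its revenue is only an upper bound, and I do not determine the optimum.

## Appendix A. Proofs for Section 4

### A.1 Proof of Lemma 2

The function $\alpha$ is nonnegative and nonincreasing. If it vanished at some $\nu<1$, then $\alpha$ and $V''$ would vanish on $(\nu,1)$, and every point there would solve (3). So $\alpha>0$ on $(0,1)$, and likewise $\beta>0$. Hence $e$ is continuous.

By (2), $d\log\alpha=-e\,d\log y$. Since $\alpha$ is bounded, $\liminf_{\nu\to0}e(\nu)=0$.

Let $\nu<\nu'$ and $e(\nu')<1$. If $e(\nu)>e(\nu')$, pick $k<1$ strictly between these values. Then $e=k$ has one root in $(0,\nu)$ and another in $(\nu,\nu')$, contrary to Assumption 2. So $e$ is nondecreasing on $(0,\nu']$, which also gives $e(0+)=0$. If $e(\nu)=e(\nu')$, Assumption 2 forces the common value to be $0$. Then $V''=0$ on $(0,\nu')$ and $\beta(\nu')=0$, a contradiction. ∎

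### A.2 Proof of Lemma 3

For a central type both weights are nonnegative, and full information attains the value $0$. One weight is positive, say $w_h$. Any minimizer then has $X=0$, so $\nu=1$ almost surely in state $h$. As $\nu=1$ has probability zero in state $l$, the structure is fully revealing.

Now let $\mu$ be low, so that $H<0$. The event $\{\nu<1\}$ has probability one in state $l$. On it, the likelihood ratio of $h$ to $l$ is $y/x$, by Bayes' rule. Since $\alpha(1)=0$,
$$X=E[\,y\alpha/x\mid l\,],\qquad E[\,y\mid l\,]=x\,\mathrm{Prob}(\nu<1\mid h)\le x .$$
Therefore
$$-(w_hX+w_lY)=E[\varphi(y)\mid l],\qquad \varphi(y)=-\frac{w_h}{x}\,y\alpha-w_l\,\beta .$$
Write $k=k(\mu)$. From (2) and the identities $-w_h/x=k|H|/\mu$ and $w_l-w_h/x=|H|/\mu$,
$$\varphi'(y)=\frac{|H|}{\mu}\,\alpha\,(k-e).$$
By Lemma 2, $\varphi'$ is positive and strictly decreasing while $\nu<\nu(\mu)$, and negative when $\nu>\nu(\mu)$.

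Let $y^*=o(\min\{\nu(\mu),\mu\})$ and $\gamma=\varphi'(y^*)$. Then $\gamma\ge0$, and $\gamma=0$ unless $y^*=x$. Moreover $\varphi'>\gamma$ before $y^*$ and $\varphi'<\gamma$ after it. This gives the supporting line
$$\varphi(y)\le\varphi(y^*)+\gamma\,(y-y^*)\qquad(y\ge0),$$
with equality only at $y=y^*$. Taking expectations,
$$E[\varphi(y)\mid l]\ \le\ \varphi(y^*)+\gamma\,(x-y^*)=\varphi(y^*).$$
Equality holds if and only if $y=y^*$ almost surely in state $l$. All other signals then occur only in state $h$, so the structure is $g^h_r$ with $r=y^*/x$. This is $g^*_\mu$. High types are the mirror image. ∎

### A.3 Proof of Lemma 4

Fix $\mu$. While $\mu$ is low, $X^*=y^*\alpha(y^*)/x$ and $Y^*=\beta(y^*)$ are continuous in $\lambda$. As $w_h$ rises to $0$, both $k$ and $y^*$ tend to $0$, so $(X^*,Y^*)$ tends to its central value $(0,0)$. The same holds for high types. Thus $X^*-Y^*$ is continuous in $\lambda$ and uniformly bounded, and $B$ is continuous.

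For a low type, full information is not the minimizer in Lemma 3, so $w_hX^*+w_lY^*<0$. Since $w_l=f+|w_h|>|w_h|$, this gives $X^*>Y^*$.

At $\lambda=0$ we have $H<0$ on $(0,1)$, so no type is high. The low types form a nonempty open set, because $w_h=(\mu H)'$ and $\mu H$ starts at zero and becomes negative. Hence $B(0)>0$. The mirror image is $B(1)<0$. ∎

### A.4 Proof of Lemma 5

Let $W(y)=y\alpha+\beta=L(\nu)/(1-\nu)$. Then $W(0)=0$, and $W'=\alpha$ by (2). Only the non-conclusive signal causes a loss, so
$$\ell(g^h_r,\mu)=(1-\mu)\,W(rx),\qquad \ell(g^l_{r'},\mu)=(1-\mu)\,r'\,W(x/r').$$
The elasticity of their ratio with respect to $x$ is $\eta(rx)-\eta(x/r')$, where $\eta=y\alpha/W$. Since $rx\le x/r'$, it suffices to show that $\eta$ is nonincreasing.

By (2), $d\log\eta/d\log y=1-e-\eta$. This is negative where $e\ge1$. Where $e(y)<1$, Lemma 2 gives
$$y\,\alpha(y)=\int_0^y(1-e)\,\alpha\ \ge\ \big(1-e(y)\big)\,W(y),$$
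that is, $\eta\ge1-e$. ∎
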